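\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremN}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand\bC{\mathbb C}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\op{\mathrm{op}}
\DeclareMathOperator{\ir}{Irred}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\HS}{HS}

\title{\bf Kirchberg's theorem for discrete quantum groups\\
by one operator inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bhattacharya, Brannan, Chirvasitu and
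Wang that property (T) and the factorization property together force a discrete
quantum group to be residually finite. Property (T) gives an inequality in a
minimal tensor product, and the factorization property gives a state at which to
evaluate it. Both hypotheses are used in their original form, and no
approximation or perturbation argument is needed.
\end{abstract}

\tableofcontents

\section*{Introduction}

A discrete quantum group $\Gamma$ can be studied through its group algebra
$\cA$, the Hopf $*$-algebra of matrix coefficients of a compact quantum group in
the sense of Woronowicz \cite{Wor98}. Many properties of discrete groups make
sense in this language, and one can ask which implications between them survive.
Kirchberg proved in \cite[Theorem 1.1]{kirch} that Kazhdan groups with the
factorization property, also called property (F), are residually finite. The
subject of this note is the quantum version of his result, due to Bhattacharya,
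Brannan, Chirvasitu and Wang \cite[Theorem 3.1]{bbcw}.

\begin{theoremN}
Let $\Gamma$ be a discrete quantum group with properties (T) and (F). Then
$\Gamma$ is residually finite: the $*$-algebra $\cA$ is finitely generated, and
its finite-dimensional $*$-representations separate its points.
\end{theoremN}

Finite generation follows from property (T) alone, by a result of Fima
\cite{fim}, so the point is the separation statement. The proof in \cite{bbcw}
follows Kirchberg's and has four stages. Property (F) is first converted into a
net of almost multiplicative completely positive maps into matrix algebras,
using the Connes--Kirchberg characterization of amenable traces. Stinespring
dilations and a trace computation turn these maps into almost invariant
Hilbert--Schmidt operators. A refinement of property (T) with continuity
constants then perturbs those operators to invariant ones. Lastly, the invariant
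operators are cut down to finite rank, and the errors are estimated to show that
the Haar state is still approximated. For ordinary groups there are shorter
accounts along Kirchberg's lines, notably Ozawa's \cite[Theorem 7.4]{oz}, which
uses an idea of Bekka; see also \cite[\S 6.4]{bo} and \cite[Chapter 17]{pis}.

Our proof does not approximate the Haar state $\tau$ at all. Let $A$ be the
universal $C^*$-algebra of $\cA$, and let $a\in\cA$ be a contraction that
vanishes in every finite-dimensional representation. We deduce from property (T)
that
\begin{equation}\label{eq:main}
  a^*a\otimes 1\ \le\ d_{(1)}\otimes S(d_{(2)})^{\op}
  \qquad\text{in } A\otimes_{\min}A^{\op}
\end{equation}
for some $d\in\cA$ in the kernel of the counit $\varepsilon$. Here $S$ is the
antipode and $d_{(1)}\otimes d_{(2)}$ is the coproduct of $d$. By property (F),
$b\otimes c^{\op}\mapsto\tau(bc)$ is a state on $A\otimes_{\min}A^{\op}$.
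Applying it to \eqref{eq:main} gives $\tau(a^*a)\le\varepsilon(d)=0$, so $a=0$.
This replaces all four stages above, for groups as well as for quantum groups.

The two ingredients of \eqref{eq:main} are known. One is that an invariant
Hilbert--Schmidt operator yields finite-dimensional subrepresentations. We take
this from the earlier proofs \cite{kirch,oz,bbcw}; it plays the same role in the
related $C^*$-algebraic results of Bekka \cite{bek} and Brown
\cite[Proposition 4.3]{br}. The other is the reading of property (T) as a
spectral gap for a Laplacian, for which see \cite{t} and, for quantum groups,
\cite{ky-so}. Wassermann \cite{was} already exploited such a gap inside a minimal
tensor product, and the passage between bimodules and representations goes back
to Connes and Jones \cite{cj}. Our contribution is only to combine the
ingredients into \eqref{eq:main}, which makes the approximations unnecessary.

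Section~\ref{se.prel} fixes notation and definitions. Section~\ref{se.rfd}
proves the separation statement, including both ingredients just mentioned.
Fima's result is quoted without proof in \cite{bbcw}. For completeness,
Section~\ref{se.fg} derives the case we need from the one lemma of
Section~\ref{se.rfd}.

\section{Preliminaries}\label{se.prel}

Let $\Gamma=\widehat G$ be a discrete quantum group, with group algebra
$\cA=\cA(G)$ and universal $C^*$-completion $A\supseteq\cA$. By a
\emph{representation} of a $*$-algebra we mean a unital $*$-representation on a
Hilbert space; those of $\cA$ extend to $A$. Inner products are linear in the
second variable. We write $\Delta(a)=a_{(1)}\otimes a_{(2)}$ for the coproduct,
suppressing the finite sum, so that the antipode axiom reads
\[
  a_{(1)}S(a_{(2)})=\varepsilon(a)1=S(a_{(1)})a_{(2)}.
\]

We use the following basic facts \cite{Wor98,Ti08}. Each $x\in\ir(G)$ is given
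by a unitary matrix $u^x=(u^x_{ij})\in M_{n_x}(\cA)$ with
\[
  \Delta(u^x_{ij})=\sum_k u^x_{ik}\otimes u^x_{kj},\qquad
  \varepsilon(u^x_{ij})=\delta_{ij}.
\]
The Haar state $\tau$ is faithful on $\cA$. For the inner product $\tau(a^*b)$,
the algebra $\cA$ is the orthogonal direct sum of the spaces
$C^x=\operatorname{span}_{i,j}\{u^x_{ij}\}$, and we denote its completion by
$L^2(\tau)$. One says that $\Gamma$ is of \emph{Kac type} if $\tau$ is a trace.
In that case the anti-homomorphism $S$ satisfies $S(a^*)=S(a)^*$.

\subsection{Property (T)}

The definition is Fima's \cite{fim}, as in \cite[Definition 1.1]{bbcw}.

\begin{definition}\label{def.t}
Let $\rho$ be a representation of $\cA$ on $K$, and let $U^x=(\rho(u^x_{ij}))$
act on $\bC^{n_x}\otimes K$. A vector $v\in K$ is \emph{invariant} if
$U^x(\eta\otimes v)=\eta\otimes v$ for all $x$ and $\eta$, or equivalently if
$\rho(a)v=\varepsilon(a)v$ for all $a\in\cA$. Given a finite set
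$X\subseteq\ir(G)$ and $t>0$, a unit vector $v$ is \emph{$(X,t)$-invariant} if
\[
  \|(U^x-1)(\eta\otimes v)\|<t
  \qquad\text{for all $x\in X$ and all unit vectors $\eta\in\bC^{n_x}$.}
\]
The quantum group $\Gamma$ has \emph{property (T)} if every representation that
has an $(X,t)$-invariant unit vector for each pair $(X,t)$ also has a non-zero
invariant vector.
\end{definition}

\subsection{Property (F)}

Kirchberg's factorization property was carried over to quantum groups in
\cite{BW}; see also \cite[Theorem 1.8(3) and Definition 1.11]{bbcw}.

\begin{definition}\label{def.f}
The quantum group $\Gamma$ has \emph{property (F)} if it is of Kac type and the
representation of $A\otimes_{\max}A^{\op}$ on $L^2(\tau)$ by left and right
multiplication factors through $A\otimes_{\min}A^{\op}$.
\end{definition}

When this holds, the vector $1\in L^2(\tau)$ defines a state
\begin{equation}\label{eq:mu}
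  \mu:A\otimes_{\min}A^{\op}\to\bC,\qquad \mu(b\otimes c^{\op})=\tau(bc).
\end{equation}

\subsection{Residual finiteness}

We follow \cite[Definitions 1.4 and 1.13]{bbcw}.

\begin{definition}\label{def.rf}
The quantum group $\Gamma$ is \emph{RFD} if $0$ is the only element of $\cA$
that vanishes in all finite-dimensional representations. It is \emph{finitely
generated} if finitely many of the spaces $C^x$ generate $\cA$ as a $*$-algebra.
It is \emph{residually finite} if it has both properties.
\end{definition}

The theorem of the introduction is thus the conjunction of Theorem~\ref{th.rfd}
and Proposition~\ref{pr.fg} below.

\section{Properties (T) and (F) imply the RFD property}\label{se.rfd}

This section contains the whole of the separation argument.

\begin{theorem}\label{th.rfd}
If $\Gamma$ has properties (T) and (F), then it is RFD.
\end{theorem}

We begin by writing the definition of property (T) as an inequality.

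\begin{lemma}\label{le.gap}
Suppose $\Gamma$ has property (T). Let $\rho$ be a representation of $\cA$ on
$K$, and let $P$ be the orthogonal projection onto its invariant vectors. Then
there is a self-adjoint $d\in\cA$ with
\[
  \varepsilon(d)=0\qquad\text{and}\qquad 1-P\le\rho(d).
\]
\end{lemma}

\begin{proof}
Both $PK$ and $(1-P)K$ are subrepresentations, and the second has no non-zero
invariant vector. By property (T), there is a pair $(X,t)$ for which it has no
$(X,t)$-invariant unit vector. Put
\[
  b^x_{ij}=u^x_{ij}-\delta_{ij}1,\qquad
  d=t^{-2}\sum_{x\in X}\sum_{i,j}(b^x_{ij})^*\,b^x_{ij}.
\]
Then $\varepsilon(d)=0$, so $\rho(d)=0$ on $PK$. If $v\in(1-P)K$ is a unit
vector, then for some $x\in X$ and some unit vector $\eta$ we have, by
Cauchy--Schwarz,
\[
  t^2\le\|(U^x-1)(\eta\otimes v)\|^2
  =\sum_i\Big\|\sum_j\eta_j\,\rho(b^x_{ij})v\Big\|^2
  \le\sum_{i,j}\|\rho(b^x_{ij})v\|^2
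  \le t^2\langle v,\rho(d)v\rangle .
\]
Hence $\rho(d)\ge1$ on $(1-P)K$.
\end{proof}

The lemma will be applied to the quantum form of the conjugation action
$\xi\mapsto g\xi g^{-1}$. A \emph{bimodule} is a representation $\sigma$ of
$\cA\otimes\cA^{\op}$, written $\sigma(b\otimes c^{\op})\xi=b\xi c$. If $\Gamma$
is of Kac type, then $\Delta$ and $b\mapsto S(b)^{\op}$ are unital
$*$-homomorphisms, and hence so is
\[
  \theta:\cA\to\cA\otimes\cA^{\op},\qquad
  \theta(b)=b_{(1)}\otimes S(b_{(2)})^{\op}.
\]
Every bimodule then carries the \emph{adjoint representation}
$\ad=\sigma\circ\theta$ of $\cA$. A vector $\xi$ that is invariant for $\ad$
commutes with every $b\in\cA$, because
\begin{equation}\label{eq:central}
  b\xi=b_{(1)}\,\xi\,S(b_{(2)})b_{(3)}
  =\big(\ad(b_{(1)})\xi\big)\,b_{(2)}
  =\varepsilon(b_{(1)})\,\xi\, b_{(2)}=\xi b.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th.rfd}]
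Let $a\in\cA$ vanish in all finite-dimensional representations, and scale it so
that $\|a\|\le1$ in $A$. Represent $A$ faithfully on a Hilbert space $H$. The
Hilbert--Schmidt operators form a bimodule $\HS(H)$, with
$\sigma(b\otimes c^{\op})T=bTc$. Under the identification
$\HS(H)\cong H\otimes\overline H$, this $\sigma$ is the faithful representation
that defines $A\otimes_{\min}A^{\op}$. Take $P$ and $d$ as in
Lemma~\ref{le.gap}, for the adjoint representation on $\HS(H)$.

Let $T\in\HS(H)$ be invariant. By \eqref{eq:central} it commutes with the
$*$-algebra $\cA$, and therefore so does the positive compact operator $TT^*$.
The eigenspaces of $TT^*$ for non-zero eigenvalues are thus finite-dimensional
subrepresentations of $H$, and $a$ vanishes on them. Their closed span is the
closure of the range of $T$, so $aT=0$.

We have shown that the contraction $\sigma(a\otimes1)$ vanishes on the range of
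$P$. Consequently
\[
  \sigma(a^*a\otimes1)\ \le\ 1-P\ \le\ \sigma(\theta(d)).
\]
Since $\sigma$ is faithful, $a^*a\otimes1\le\theta(d)$ in
$A\otimes_{\min}A^{\op}$, which is \eqref{eq:main}. Now apply the state
\eqref{eq:mu}:
\[
  \tau(a^*a)\le\mu(\theta(d))=\tau\big(d_{(1)}S(d_{(2)})\big)=\varepsilon(d)=0.
\]
As $\tau$ is faithful on $\cA$, we conclude that $a=0$.
\end{proof}

The next two remarks compare this argument with the earlier ones. Neither is
needed for the theorem.

\begin{remark}
No work is hidden in our choice among the equivalent forms of property (F). The
proof in \cite{bbcw} starts from unital completely positive maps
$\varphi_k:A\to M_{n_k}$ such that $\tr\circ\varphi_k\to\tau$ pointwise and
$\varphi_k(bc)-\varphi_k(b)\varphi_k(c)\to0$ in the $2$-norm of the normalized
trace $\tr$. Given such maps, compose $\varphi_k\otimes\varphi_k^{\op}$ with the
state $y\otimes z^{\op}\mapsto\tr(yz)$ of $M_{n_k}\otimes M_{n_k}^{\op}$. This
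gives states on $A\otimes_{\min}A^{\op}$ whose values at $b\otimes c^{\op}$ tend
to $\tau(bc)$. Their limit is the state \eqref{eq:mu}, which is all that we used.
\end{remark}

\begin{remark}
The earlier proofs also show that $\tau$ is a weak$^*$ limit of convex
combinations of normalized traces of finite-dimensional representations. A
variant of \eqref{eq:main} recovers this. By Hahn--Banach, it is enough to take
a self-adjoint contraction $a\in A$ with non-positive trace in every
finite-dimensional representation, and to prove that $\tau(a)\le0$. Keep the
notation of the proof and put $L=\sigma(a\otimes1)$. For invariant $T$, summing
over the eigenspaces of $TT^*$ gives $\langle T,LT\rangle=\Tr(aTT^*)\le0$, so
$PLP\le0$. Since $L=PLP+PL(1-P)+(1-P)L$, every $T\in\HS(H)$ and every $s>0$
satisfy
\[
  \langle T,LT\rangle\le2\,\|T\|_{\HS}\,\|(1-P)T\|_{\HS}
  \le s\,\|T\|_{\HS}^2+s^{-1}\langle T,\ad(d)T\rangle .
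\]
That is, $a\otimes1\le s+s^{-1}\theta(d)$. Applying $\mu$ gives $\tau(a)\le s$
for all $s>0$.
\end{remark}

\section{Property (T) implies finite generation}\label{se.fg}

The following result is due to Fima \cite[Proposition 3.3]{fim}. He does not
assume Kac type, but for us that assumption is part of property (F).

\begin{proposition}\label{pr.fg}
If $\Gamma$ is of Kac type and has property (T), then it is finitely generated.
\end{proposition}

The proof is Kazhdan's argument (see \cite[Theorem 1.3.1]{t}), with bimodules in
place of quasi-regular representations. We recall the standard construction
involved (see \cite[Appendix F]{bo}). Let $M$ be a von Neumann algebra with a
faithful normal tracial state $\tau$, and let $E$ be the trace-preserving
conditional expectation onto a unital von Neumann subalgebra $N$. Separating and
completing $M\otimes M$ for the positive form
\[
  \langle b\otimes c,\,b'\otimes c'\rangle=\tau\big(c^*E(b^*b')c'\big)
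\]
gives the space $L^2(M)\otimes_NL^2(M)$, which is an $M$-bimodule under outer
multiplication. Its vector $\xi=1\otimes1$ satisfies
\[
  \|b\xi-\xi b\|^2=2\tau(b^*b)-2\tau\big(E(b)^*E(b)\big)
  =2\,\|b-E(b)\|_{L^2(\tau)}^2\qquad(b\in M).
\]
So $b$ commutes with $\xi$ if and only if $b\in N$.

\begin{proof}[Proof of Proposition~\ref{pr.fg}]
Let $M\supseteq\cA$ be the von Neumann algebra generated by $\cA$ on
$L^2(\tau)$. For a finite set $X\subseteq\ir(G)$, let $\cB_X$ be the unital
$*$-algebra generated by the spaces $C^x$ with $x\in X$, and let $N_X$ be its
weak closure. Write $K_X$ and $\xi_X$ for the bimodule and the vector attached
above to $N_X\subseteq M$.

Take $P$ and $d$ as in Lemma~\ref{le.gap}, for the adjoint representation on
$\bigoplus_XK_X$. Choose $X$ with $d\in\sum_{x\in X}C^x$. Then
$\Delta(d)\in\cB_X\otimes\cB_X$, and $\xi_X$ commutes with $\cB_X$, so
\[
  \ad(d)\xi_X=\xi_X\,d_{(1)}S(d_{(2)})=\varepsilon(d)\xi_X=0.
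\]
Since $1-P\le\ad(d)$, the vector $\xi_X$ is invariant. By \eqref{eq:central} it
commutes with $\cA$. Hence $\cA\subseteq N_X$, and $\cB_X$ is dense in
$L^2(\tau)$.

Finally, $\cB_X$ is a sum of spaces $C^y$, namely those for which $y$ occurs in
a tensor product of members of $X$ and their conjugates. Any other $C^y$ would be
orthogonal to the dense subspace $\cB_X$, which is impossible. Therefore
$\cB_X=\cA$.
\end{proof}

\end{document}
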